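\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathscr{E}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\title[Besov and Triebel--Lizorkin algebras]{Besov and Triebel--Lizorkin algebras on Lie groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the product estimates of Bruno, Peloso and Vallarino for the Besov and Triebel--Lizorkin spaces associated with a sub-Laplacian with drift on a noncompact Lie group, in the full range of indices. We describe the elements of these spaces as boundary values of smooth functions on $(0,1]\times G$, in such a way that the estimates follow from the ordinary Leibniz rule and H\"older's inequality. The two scales are treated together, with no interpolation and no discretization.
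\end{abstract}

\maketitle

\section{Introduction}

Estimates for the product of two functions of fractional regularity are a basic tool for nonlinear differential equations. For Sobolev spaces on $\R^d$ they go back to Strichartz~\cite{Str} and Kato and Ponce~\cite{KP}. On Lie groups with a sub-Riemannian structure they were obtained for Sobolev spaces in~\cite{CRTN,PV,BPTV}, and for Besov spaces in~\cite{GS} under polynomial growth and in~\cite{Fen} under unimodularity. Bruno, Peloso and Vallarino~\cite{BPV} then built a theory of Besov and Triebel--Lizorkin spaces on all noncompact connected Lie groups. It culminates in the estimate~\cite[Theorem 7.1]{BPV}
\begin{equation}\label{intro}
\|fg\|_{A^{p,q}_\alpha}\lesssim \|f\|_{A^{p_1,q}_\alpha}\|g\|_{L^{p_2}}+\|f\|_{L^{p_3}}\|g\|_{A^{p_4,q}_\alpha},\qquad \alpha>0,
\end{equation}
where $A$ is either $B$ or $F$ and $\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}$. Our purpose is to give a simpler proof of this theorem.

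\smallskip

In the Euclidean case, \eqref{intro} is usually proved by tracking the Fourier supports of products. On a general group one works instead with the heat semigroup $P_t=\e^{-t\Delta_\chi}$ of a sub-Laplacian with drift $\Delta_\chi$, and with the operators $W_t^{(k)}=(t\Delta_\chi)^kP_t$. The proof in~\cite{BPV}, like that in~\cite{Fen}, splits $fg$ into three paraproducts and a smooth remainder. In the third paraproduct a power of $\Delta_\chi$ acts on a product, and the derivatives are shared between the two factors. To control the resulting terms one needs several equivalent norms, including a discrete one and one in terms of vector fields, and the complex interpolation of the spaces~\cite[Theorems 4.1, 4.2, 4.4 and 6.1]{BPV}.

The same decomposition is used for homogeneous spaces in~\cite{Bru}, for the Grushin operator in~\cite{BGG}, and in Calzi's recent extension~\cite{Cal} of the theorem to the spaces of~\cite{BCP} on filtered Lie groups. There is also an approach through bilinear spectral multipliers~\cite{Bui}. It assumes the global doubling condition, which may fail here.

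\smallskip

In this paper we show that $f\in A^{p,q}_\alpha$ precisely when $f$ is the limit, as $t\to0$, of smooth functions $u_t$ for which a certain functional $\E^{p,q}_\alpha(u)$ is finite (Theorem~\ref{teo:ext}). Apart from a term at $t=1$, this functional involves only $\partial_tu$ and its space derivatives. If $u$ and $v$ are the extensions of $f$ and $g$, then $uv$ extends $fg$. Every term of a space derivative of
\[
\partial_t(uv)=(\partial_tu)\,v+u\,(\partial_tv)
\]
has one factor which carries the whole regularity $\alpha$, while the other is dominated by a heat average of $|g|$ or $|f|$. No intermediate regularity occurs, so there is nothing to interpolate, and~\eqref{intro} follows from H\"older's inequality (Theorem~\ref{teo:alg}).

No result of~\cite{BPV} is used. The only substantial facts we quote are the classical small-time Gaussian estimates and Stein's maximal theorem, both of which are also taken as known in~\cite{BPV}.

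\smallskip

The ideas we combine have clear precedents. Mironescu and Russ~\cite{MR} derive the algebra property of Euclidean Besov spaces from their description as traces. Telescoping along an approximate identity, and summing smooth pieces without spectral localization when the regularity is positive, is Meyer's method~\cite{Mey} for nonlinear estimates on $\R^d$. Our extension operator is the one used by Bernicot, Coulhon and Frey~\cite{BCF} for Sobolev spaces of order $\alpha\in(0,1)$ on doubling spaces, and integrating the formula for $\partial_t(uv)$ gives a local form of their two-term decomposition of a product. What we add is the observation that this decomposition, estimated by means of $\E^{p,q}_\alpha$, gives the whole of~\eqref{intro}.

\smallskip

Section~\ref{sec:PD} fixes the notation and defines the spaces. Section~\ref{sec:HS} contains two lemmas on the heat semigroup. We prove the characterization by extensions in Section~\ref{sec:EN} and the product estimates in Section~\ref{sec:AP}. Section~\ref{sec:FD} gives one more application of the method.

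\section{Preliminaries and Definitions}\label{sec:PD}

Let $G$ be a noncompact connected Lie group with identity $e$, right Haar measure $\rho$ and modular function $\delta$. Fix linearly independent left-invariant vector fields $X_1,\dots,X_\ell$ which generate the Lie algebra, and let $|x|$ be the associated Carnot--Carath\'eodory distance from $x$ to $e$. The $\rho$-measure of $\{|x|<r\}$ is comparable to a power $r^d$ for $r\leq1$, and grows at most exponentially in $r$. For a word $J=(j_1,\dots,j_k)$, possibly empty, we put $|J|=k$ and $X_J=X_{j_1}\cdots X_{j_k}$.

Let $\chi$ be a continuous positive character of $G$. Then $X_j\chi=c_j\chi$ with $c_j=(X_j\chi)(e)$, and integration along horizontal curves gives $|\log\chi(x)|\leq C|x|$. This applies in particular to $\delta$. We set
\[
\dd\mu_\chi=\chi\,\dd\rho,\qquad \Delta_\chi=-\sum_{j=1}^\ell(X_j^2+c_jX_j),\qquad P_t=\e^{-t\Delta_\chi},
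\]
and write $L^p$ and $\|\cdot\|_p$ for $L^p(\mu_\chi)$ and its norm. By~\cite[Proposition 3.1]{HMM}, $(P_t)$ is a symmetric diffusion semigroup on $(G,\mu_\chi)$. Thus each $P_t$ is symmetric, preserves positivity and constants, and is a contraction on every $L^p$. The semigroup is strongly continuous for $p<\infty$, hence weak$^*$ continuous on $L^\infty$.

From now on $\alpha>0$ is fixed, $m=\lfloor\alpha/2\rfloor+1$, and
\[
W_t^{(k)}=(t\Delta_\chi)^kP_t,\qquad W_t=W_t^{(m)}.
\]
The constants implicit in $\lesssim$ depend only on $G$, the vector fields, $\chi$ and the indices.

To treat the two scales at once, we let the letter $A$ stand for $B$ or for $F$. For $p,q\in[1,\infty]$ and a measurable function $(t,x)\mapsto H_t(x)$ on $(0,1)\times G$, put
\[
\|H_t\|_{p,q}=
\begin{cases}
\displaystyle\Big(\int_0^1\|H_t\|_p^q\,\frac{\dd t}{t}\Big)^{1/q}&\text{if }A=B,\\[3mm]
\displaystyle\Big\|\Big(\int_0^1|H_t|^q\,\frac{\dd t}{t}\Big)^{1/q}\Big\|_p&\text{if }A=F,
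\end{cases}
\]
with an essential supremum when $q=\infty$. We call $p$ \emph{admissible} if $A=B$ and $p\in[1,\infty]$, or if $A=F$ and $p\in(1,\infty)$.

\begin{definition}[\cite{BPV}]
The space $A^{p,q}_\alpha=A^{p,q}_\alpha(\mu_\chi)$ consists of the $f\in\mathcal S'(G)$ for which
\[
\|f\|_{A^{p,q}_\alpha}=\|P_{1/2}f\|_p+\|t^{-\alpha/2}W_tf\|_{p,q}<\infty.
\]
\end{definition}

Here $\mathcal S'(G)$ is the dual of the space of smooth $\varphi$ such that every $X_J\varphi$ decays faster than any exponential of $|x|$. In the product estimates $f$ and $g$ lie in Lebesgue spaces by hypothesis, so we shall only meet functions. For these, $|W_tf(x)|$ and $\|W_tf\|_p$ are lower semicontinuous in $t$, so suprema and essential suprema in $t$ give the same norm.

We shall use three elementary properties of the mixed norms. Extending $H_t$ by zero to $t\geq1$, we have
\begin{align}
\|H_tK_t\|_{p,q}&\leq\|H_t\|_{p_1,q}\|K_t\|_{p_2,\infty}, &&\tfrac1p=\tfrac1{p_1}+\tfrac1{p_2},\label{holder}\\
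\|H_{rt}\|_{p,q}&\leq\|H_t\|_{p,q}, &&r>0,\label{dilation}\\
\Big\|\int_0^\varepsilon s^{\alpha/2}|H_s|\,\frac{\dd s}{s}\Big\|_p&\lesssim\varepsilon^{\alpha/2}\|H_t\|_{p,q}, &&0<\varepsilon\leq1.\label{tail}
\end{align}
The first is H\"older's inequality and the second is a change of variables. The third is H\"older's inequality in $s$, preceded by Minkowski's inequality if $A=B$.

Finally, for $v\in C^\infty(G)$ and $0<t\leq1$, we define the function
\[
[v]_t(x)=\max_{|J|\leq2m}t^{|J|/2}|X_Jv(x)|.
\]
The Leibniz rule and the definition give, pointwise on $G$,
\begin{equation}\label{jet}
[vw]_t\leq4^m[v]_t[w]_t,\qquad\qquad [v]_t\leq(t/s)^m[v]_s\quad\text{for }0<s\leq t.
\end{equation}

\section{The heat semigroup}\label{sec:HS}

We first state the known results we need. Let $p_t$ be the heat kernel of $-\sum_jX_j^2$. Conjugation by $\chi^{1/2}$ shows (see~\cite{HMM} or~\cite[Section 2.3]{BPTV}) that
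\begin{equation}\label{kernel}
P_tf(x)=f*p_t^\chi(x)=\int_Gf(xy^{-1})p_t^\chi(y)\,\dd\rho(y),\qquad p_t^\chi=\e^{-\frac t4\sum_jc_j^2}\chi^{-1/2}p_t.
\end{equation}
There are $b_0,b>0$ such that, for $0<t<1$, $x\in G$ and $|J|\leq4m$,
\begin{equation}\label{gauss}
p_t(x)\gtrsim\delta^{1/2}(x)\,t^{-d/2}\e^{-b_0|x|^2/t},\qquad |X_Jp_t(x)|\lesssim t^{-(d+|J|)/2}\e^{-b|x|^2/t}.
\end{equation}
An upper bound of this form holds for every $J$ and on every bounded range of times. These estimates are in~\cite[Chapter IX]{VSC} and~\cite{tER} respectively, and are collected in~\cite[Section 2.1]{PV}. Stein's maximal theorem for symmetric diffusion semigroups~\cite[p.~73]{Ste} states that
\begin{equation}\label{stein}
\big\|\sup_{t>0}|P_tf|\big\|_p\lesssim\|f\|_p,\qquad 1<p\leq\infty.
\end{equation}

The upper bounds justify the usual manipulations. If $f\in L^r$ with $r\in[1,\infty]$, then $P_tf(x)$ is smooth in $(t,x)$, solves the heat equation, and satisfies $X_JP_tf=f*X_Jp_t^\chi$. Moreover,
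\begin{equation}\label{commute}
\Delta_\chi^kP_tv=P_t\Delta_\chi^kv\qquad\text{if }k\leq m,\ v\in C^\infty(G)\text{ and }[v]_1\in L^r.
\end{equation}
Indeed, the integral kernel of $P_t$ with respect to $\mu_\chi$ is symmetric, so $\Delta_\chi^k$ acts on it as $(-\partial_t)^k$ in either variable, and we may integrate by parts. There are no boundary terms, because the right invariance of $\rho$ gives $\int X_j\phi\,\dd\rho=0$ for all smooth $\phi$ with $\phi,X_j\phi\in L^1(\rho)$.

The first lemma restates~\eqref{gauss} in terms of operators; compare~\cite[Lemma 3.2]{BPV}.

\begin{lemma}\label{lem:dom}
There is $a\geq1$ such that, for all $r\in[1,\infty]$ and $f\in L^r$,
\[
[W_t^{(k)}f]_t\lesssim P_{at}|f|,\qquad 0<t\leq1,\quad 0\leq k\leq m.
\]
\end{lemma}

\begin{proof}
Let $|J|\leq4m$, $\kappa=\max(1,2b_0/b)$ and $0<\tau<1/\kappa$. Since $\delta^{-1/2}(x)\leq\e^{C|x|}\lesssim\e^{b|x|^2/(2\tau)}$, the bounds~\eqref{gauss} give $|X_Jp_\tau|\lesssim\tau^{-|J|/2}p_{\kappa\tau}$. Each derivative $X_I\chi^{-1/2}$ is a constant multiple of $\chi^{-1/2}$, so by~\eqref{kernel} also $|X_Jp_\tau^\chi|\lesssim\tau^{-|J|/2}p^\chi_{\kappa\tau}$. With $\tau=t/(2\kappa)$ and $a=1+(\kappa-1)/(2\kappa)$ we get
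\[
|X_JP_tf|=|X_JP_\tau P_{t-\tau}f|\lesssim t^{-|J|/2}P_{\kappa\tau}P_{t-\tau}|f|=t^{-|J|/2}P_{at}|f|.
\]
The lemma follows because $t\leq1$ and, for $|I|\leq2m$, the operator $X_I\Delta_\chi^k$ is a linear combination of the $X_J$ with $|J|\leq|I|+2k$.
\end{proof}

The second lemma is a vector-valued form of~\eqref{stein}. Its proof is the duality argument of~\cite[Proposition 8]{CRTN}; see also~\cite[Proposition 3.5]{BPV} and~\cite[Section 5]{BCP}.

\begin{lemma}\label{lem:vec}
Suppose that $p$ is admissible and $q\in[1,\infty]$, or that $p=q=\infty$. Then, for all $c>0$ and all measurable $H\geq0$,
\[
\|P_{ct}H_t\|_{p,q}\lesssim\|H_t\|_{p,q}.
\]
\end{lemma}

\begin{proof}
If $A=B$ or $p=q$, this is the contractivity of $P_{ct}$ on $L^p$. So let $A=F$ and $1<p<\infty$.

Suppose that $q<p$, and let $w\geq0$ have norm one in $L^{(p/q)'}$. By Jensen's inequality $(P_{ct}H_t)^q\leq P_{ct}(H_t^q)$. Hence symmetry, H\"older's inequality and~\eqref{stein} give
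\[
\int_G\int_0^1(P_{ct}H_t)^q\,\frac{\dd t}{t}\,w\,\dd\mu_\chi
\leq\int_G\Big(\int_0^1H_t^q\,\frac{\dd t}{t}\Big)\sup_{s>0}P_sw\,\dd\mu_\chi\lesssim\|H_t\|_{p,q}^q,
\]
and we take the supremum over $w$.

If $q>p$, then $1\leq q'<p'<\infty$. For $K\geq0$ with $\|K_t\|_{p',q'}=1$, the previous case gives
\[
\int_G\int_0^1(P_{ct}H_t)K_t\,\frac{\dd t}{t}\,\dd\mu_\chi=\int_G\int_0^1H_t(P_{ct}K_t)\,\frac{\dd t}{t}\,\dd\mu_\chi\lesssim\|H_t\|_{p,q}.
\]
By the converse of H\"older's inequality for mixed norms~\cite{BP}, the supremum of the left-hand side over $K$ is $\|P_{ct}H_t\|_{p,q}$.
\end{proof}

\section{Equivalent norms}\label{sec:EN}

For a smooth function $(t,x)\mapsto u_t(x)$ on $(0,1]\times G$, we write $\dot u_t=t\,\partial_tu_t$ and
\[
\E^{p,q}_\alpha(u)=\big\|[u_1]_1\big\|_p+\big\|t^{-\alpha/2}[\dot u_t]_t\big\|_{p,q}.
\]
We extend a function $f\in L^r$ to $(0,1]\times G$ by
\[
S_tf=\sum_{k=0}^{m-1}\frac1{k!}W_t^{(k)}f.
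\]
Since $t\,\partial_tW_t^{(k)}f=kW_t^{(k)}f-W_t^{(k+1)}f$, the derivative of this sum telescopes. Together with Lemma~\ref{lem:dom}, this gives
\begin{equation}\label{S}
t\,\partial_tS_tf=-\frac{W_tf}{(m-1)!},\qquad\qquad [S_tf]_t\lesssim P_{at}|f|.
\end{equation}
The next theorem shows that $\|f\|_{A^{p,q}_\alpha}$ is comparable to the infimum of $\E^{p,q}_\alpha(u)$ over all $u$ with boundary value $f$, and that $Sf$ attains the infimum up to a constant.

\begin{theorem}\label{teo:ext}
Let $p$ be admissible and $q\in[1,\infty]$.
\begin{itemize}
\item[(i)] If $\E^{p,q}_\alpha(u)<\infty$, then $u_t$ converges as $t\to0$, almost everywhere and in $L^p$, to a function $u_0$, and
\[
\|u_0\|_{A^{p,q}_\alpha}\lesssim\E^{p,q}_\alpha(u).
\]
\item[(ii)] If $f\in A^{p,q}_\alpha\cap L^r$ for some $r\in[1,\infty]$, then $S_tf\to f$ almost everywhere as $t\to0$, and
\[
\E^{p,q}_\alpha(Sf)\lesssim\|f\|_{A^{p,q}_\alpha}.
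\]
\end{itemize}
\end{theorem}

\begin{proof}
We begin with (i). Put $H_s=s^{-\alpha/2}[\dot u_s]_s$ for $s<1$ and $H_s=0$ for $s\geq1$. By~\eqref{tail}, the integral in
\[
u_0=u_1-\int_0^1\dot u_s\,\frac{\dd s}{s}
\]
converges absolutely almost everywhere. Since $[\dot u_s]_1\leq s^{-m}[\dot u_s]_s$ by~\eqref{jet}, the fundamental theorem of calculus gives, for $0<t\leq1$,
\begin{equation}\label{two}
|u_0-u_t|\leq\int_0^ts^{\alpha/2}H_s\,\frac{\dd s}{s},\qquad [u_t]_1\leq[u_1]_1+\int_t^1s^{\alpha/2-m}H_s\,\frac{\dd s}{s}.
\end{equation}
By~\eqref{tail} again, $u_t\to u_0$ almost everywhere and in $L^p$, each $[u_t]_1$ belongs to $L^p$, and
\[
\|P_{1/2}u_0\|_p\leq\|u_0\|_p\lesssim\E^{p,q}_\alpha(u).
\]
By~\eqref{commute} we have $W_tu_0=W_t(u_0-u_t)+t^mP_t\Delta_\chi^mu_t$. Lemma~\ref{lem:dom}, with $k=m$ for the first term and $k=0$ for the second, yields
\[
|W_tu_0|\lesssim P_{at}\big(|u_0-u_t|+t^m[u_t]_1\big).
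\]
Inserting~\eqref{two} and substituting $s=\sigma t$, we obtain
\[
t^{-\alpha/2}|W_tu_0|\lesssim P_{at}\Big(t^{m-\alpha/2}[u_1]_1+\int_0^\infty\min(\sigma^{\alpha/2},\sigma^{\alpha/2-m})\,H_{\sigma t}\,\frac{\dd\sigma}{\sigma}\Big).
\]
Now Lemma~\ref{lem:vec}, Minkowski's inequality and~\eqref{dilation} give
\[
\|t^{-\alpha/2}W_tu_0\|_{p,q}\lesssim\big\|t^{m-\alpha/2}[u_1]_1\big\|_{p,q}+\|H_t\|_{p,q}\int_0^\infty\min(\sigma^{\alpha/2},\sigma^{\alpha/2-m})\,\frac{\dd\sigma}{\sigma}.
\]
Since $0<\alpha/2<m$, the right-hand side is $\lesssim\E^{p,q}_\alpha(u)$. This proves (i).

\smallskip

We turn to (ii). The semigroup law and~\eqref{commute} give $W_1^{(k)}f=2^kW_{1/2}^{(k)}P_{1/2}f$ and $W_tf=2^mP_{t/2}W_{t/2}f$. Hence, by~\eqref{jet} and Lemma~\ref{lem:dom},
\[
[S_1f]_1\lesssim P_{a/2}|P_{1/2}f|,\qquad [W_tf]_t\lesssim P_{at/2}|W_{t/2}f|.
\]
By~\eqref{S}, Lemma~\ref{lem:vec} and~\eqref{dilation}, it follows that
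\[
\E^{p,q}_\alpha(Sf)\lesssim\|P_{1/2}f\|_p+\|t^{-\alpha/2}W_{t/2}f\|_{p,q}\lesssim\|f\|_{A^{p,q}_\alpha}.
\]
By (i), $S_sf$ converges almost everywhere and in $L^p$ to some $h$ as $s\to0$. For fixed $t>0$,
\[
P_tS_sf=\sum_{k=0}^{m-1}\frac{s^k}{k!}\Delta_\chi^kP_{t+s}f\longrightarrow P_tf\qquad\text{pointwise as }s\to0.
\]
Thus $P_th=P_tf$ for all $t>0$. Letting $t\to0$ in the sense of distributions, we get $h=f$.
\end{proof}

\section{Algebra Properties}\label{sec:AP}

We can now prove~\cite[Theorem 7.1]{BPV}.

\begin{theorem}\label{teo:alg}
Let $\alpha>0$, and let $p,p_1,p_2,p_3,p_4,q\in[1,\infty]$ satisfy
\[
\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}.
\]
\begin{itemize}
\item[(i)] For all $f\in B^{p_1,q}_\alpha\cap L^{p_3}$ and $g\in B^{p_4,q}_\alpha\cap L^{p_2}$,
\[
\|fg\|_{B^{p,q}_\alpha}\lesssim\|f\|_{B^{p_1,q}_\alpha}\|g\|_{p_2}+\|f\|_{p_3}\|g\|_{B^{p_4,q}_\alpha}.
\]
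\item[(ii)] Suppose that $p,p_1,p_4\in(1,\infty)$ and $p_2,p_3\in(1,\infty]$. For all $f\in F^{p_1,q}_\alpha\cap L^{p_3}$ and $g\in F^{p_4,q}_\alpha\cap L^{p_2}$,
\[
\|fg\|_{F^{p,q}_\alpha}\lesssim\|f\|_{F^{p_1,q}_\alpha}\|g\|_{p_2}+\|f\|_{p_3}\|g\|_{F^{p_4,q}_\alpha}.
\]
\end{itemize}
Consequently $B^{p,q}_\alpha\cap L^\infty$, for $p\in[1,\infty]$, and $F^{p,q}_\alpha\cap L^\infty$, for $p\in(1,\infty)$, are algebras for the pointwise product.
\end{theorem}

\begin{proof}
In both cases $p,p_1,p_4$ are admissible, and each of $p_2,p_3$ is admissible or infinite. Put
\[
u_t=S_tf,\qquad v_t=S_tg,\qquad w_t=u_tv_t.
\]
By Theorem~\ref{teo:ext}~(ii), $w_t\to fg$ almost everywhere. Since $\dot w_t=\dot u_tv_t+u_t\dot v_t$, the inequalities in~\eqref{jet} and~\eqref{S} give
\[
[w_1]_1\lesssim[u_1]_1\,P_a|g|,\qquad [\dot w_t]_t\lesssim[\dot u_t]_t\,P_{at}|g|+[\dot v_t]_t\,P_{at}|f|.
\]
By Lemma~\ref{lem:vec}, $\|P_{at}|g|\|_{p_2,\infty}\lesssim\|g\|_{p_2}$ and $\|P_{at}|f|\|_{p_3,\infty}\lesssim\|f\|_{p_3}$. Hence, by H\"older's inequality and~\eqref{holder},
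\[
\E^{p,q}_\alpha(w)\lesssim\E^{p_1,q}_\alpha(u)\,\|g\|_{p_2}+\|f\|_{p_3}\,\E^{p_4,q}_\alpha(v).
\]
Applying Theorem~\ref{teo:ext}~(ii) to $f$ and $g$, and then Theorem~\ref{teo:ext}~(i) to $w$, we conclude that
\[
\|fg\|_{A^{p,q}_\alpha}\lesssim\E^{p,q}_\alpha(w)\lesssim\|f\|_{A^{p_1,q}_\alpha}\|g\|_{p_2}+\|f\|_{p_3}\|g\|_{A^{p_4,q}_\alpha}.
\]
The last assertion is the case $p_1=p_4=p$, $p_2=p_3=\infty$.
\end{proof}

\section{Further developments}\label{sec:FD}

With the chain rule in place of the Leibniz rule, the same argument gives the analogue on $G$ of Meyer's composition theorem~\cite{Mey}. Let $p$ be admissible, let $f\in A^{p,q}_\alpha\cap L^\infty$ be real-valued, and let $\Phi\in C^\infty(\R)$ vanish at $0$. Put $u_t=S_tf$. By~\eqref{S} we have $[u_t]_t\lesssim\|f\|_\infty$, so the chain rule gives $[\Phi'(u_t)]_t\leq C$ and $[\Phi(u_1)]_1\leq C[u_1]_1$, where $C$ depends on $\Phi$ and $\|f\|_\infty$. Since $t\,\partial_t\Phi(u_t)=\Phi'(u_t)\dot u_t$, Theorem~\ref{teo:ext} and~\eqref{jet} yield
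\[
\|\Phi(f)\|_{A^{p,q}_\alpha}\lesssim\E^{p,q}_\alpha(\Phi(u))\lesssim C\,\E^{p,q}_\alpha(u)\lesssim C\,\|f\|_{A^{p,q}_\alpha}.
\]

We expect the method to apply also to the weighted subcoercive operators of~\cite{BCP,Cal}. Their heat kernels need not be positive, so $P_{at}$ would have to be replaced by a Gaussian majorant. We do not pursue this here.

\end{document}
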